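# Optimal Fractional Repetition Codes beyond the Recursive Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fractional repetition (FR) code places $\alpha$ symbols on each of $n$ storage nodes, with every symbol repeated $\rho$ times. The FR capacity is the largest size of a file that can be recovered from any $k$ nodes. Silberstein and Etzion determined it for the parameters of Turán graphs and, when $k=O(\sqrt\alpha)$, for those of transversal designs, by matching a recursive upper bound. We prove a stronger upper bound and give codes which attain it. Subject to divisibility conditions, this determines the capacity for every $\rho$ and for whole intervals of the ratio $\alpha/n$. We also find, up to a constant factor, the range of $k$ in which the formula holds. In particular, for $\rho\ge3$ transversal designs are $k$-optimal up to $k$ of order $\sqrt{\alpha\ln\alpha}$, and this order is best possible for the formula.

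## I. Introduction

A distributed storage system must allow both recovery of a file and inexpensive repair of failed nodes. The regenerating codes of Dimakis et al. [1] minimize the amount of data downloaded in a repair. El Rouayheb and Ramchandran [2] obtained repairs by copying alone. They encode the file with an MDS code and distribute the coded symbols according to a *fractional repetition* (FR) code.

An $(n,\alpha,\rho)$ FR code consists of $\alpha$-subsets $N_1,\dots,N_n$ of a set of $\theta=n\alpha/\rho$ symbols, such that each symbol lies in exactly $\rho$ of them. Its *file size* for reconstruction degree $k$ is
$$M(k)=\min_{|I|=k}\Big|\bigcup_{i\in I}N_i\Big|.$$
The *FR capacity* $A(n,k,\alpha,\rho)$ is the maximum of $M(k)$ over all such codes, and a code which attains it is *$k$-optimal*. Two nodes may share any number of symbols. Determining the capacity was posed as an open problem in [2], together with the recursive bound
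$$A(n,k,\alpha,\rho)\le\varphi(k),\qquad \varphi(1)=\alpha,\quad \varphi(j+1)=\varphi(j)+\alpha-\Big\lceil\frac{\rho\varphi(j)-j\alpha}{n-j}\Big\rceil .\tag{1}$$

Let $t_r(k)$ be the number of edges of the $r$-partite Turán graph on $k$ vertices. Silberstein and Etzion [3, Theorems 8 and 28] proved that
$$A(n,k,\alpha,\rho)=k\alpha-t_r(k)\tag{2}$$
in two cases. In the first, $\rho=2$ and $\alpha=(1-1/r)n$. In the second, $r=\rho\ge3$, $n=\rho\alpha$, a transversal design exists, and $\alpha>\alpha_0(k)=\Theta(k^2)$. Both proofs match (1).

Later, Etzion [4] studied the least possible number of nodes for $\rho=2$, with nearly complete answers for $k\le5$. Olmez and Ramamoorthy [5] computed file sizes of codes from several families of designs. Zhu, Shum and Li [6] obtained a further bound by applying (1) to the transposed code, and found optimal codes with file size close to $\theta$. Related bounds on the minimum distance appear in [7]. For simple graphs ($\rho=2$) and $k=O(\ln n)$, the upper bound proved below is a consequence of the Erdős–Stone theorem in the form of Bollobás and Erdős [8]. Work on positive discrepancy [9]–[11] shows that graphs far from every Turán graph have unusually dense subsets. Our problem requires an exact count on a set of prescribed size, in hypergraphs which may be very close to the Turán structure, and we do not use those results.

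In this paper we determine how far (2) extends. For integers $r\ge\rho\ge2$ put
$$p=\frac{(\rho-1)\alpha}{n},\qquad \tau=1-\frac1r,\qquad \delta=\tau-p,\qquad \psi(k)=k\delta+\frac{(\rho-2)k^2}{n}.$$
We call $p$ the *density*. Both cases of [3] have $\delta=0$. For a fixed $\varepsilon>0$ we consider all densities with
$$p_r+\varepsilon\le p\le\tau,\qquad\text{where } p_r=\begin{cases}0&\text{if } r=\rho,\\ 1-\frac1{r-1}&\text{if } r>\rho.\end{cases}\tag{3}$$
The intervals $(p_r,1-1/r]$, $r\ge\rho$, partition $(0,1)$. We prove that every FR code satisfying (3) has $M(k)\le k\alpha-t_r(k)$ as long as
$$\psi(k)\le c\ln(n/k).\tag{4}$$
We give codes which attain this bound, and we show that (4) is best possible apart from the constant $c$. In contrast, (1) yields the same bound only while $\psi(k)=O(1)$ (see Remark 1).

Section II collects the tools. The upper bound is proved in Section III, and the matching codes are given in Section IV. Section V shows that (4) is sharp, and Section VI concludes. Two longer proofs are placed in the appendices.

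## II. Preliminaries

### A. Turán Graphs and Complete Multipartite Subgraphs

The *Turán graph* $T_r(k)$ is the complete $r$-partite graph on $k$ vertices whose part sizes differ by at most one. We have
$$t_r(j+1)-t_r(j)=\lceil\tau j\rceil,\qquad \tau k^2/2-r/8\le t_r(k)\le\tau k^2/2 .$$
Let $K_s(m)$ be the complete $s$-partite graph with parts of size $m$. We use the following known results.

**Theorem 1.** *Let $G$ be a graph on $N$ vertices and let $s\ge2$.*

1. *[13] If $G$ contains no $K_{m,m}$, then $e(G)\le N^{2-1/m}+mN$.*
2. *[14] If $G$ has at least $\zeta N^s$ copies of $K_s$ and $\zeta^s\ln N\ge1$, then $G$ contains $K_s(\lfloor\zeta^s\ln N\rfloor)$.*

*Moreover, for every $\xi>0$ there is $\zeta>0$ such that the following hold for large $N$.*

3. *[15] If $e(G)\ge(1-\frac1{s-1}+\xi)N^2/2$, then $G$ has at least $\zeta N^s$ copies of $K_s$.*
4. *[16] If $G$ has at most $\zeta N^s$ copies of $K_s$, then deleting at most $\xi N^2$ edges destroys all of them.*
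5. *[17] If $G$ contains no $K_{s+1}$ and $e(G)\ge t_s(N)-\zeta N^2$, then $G$ differs from a copy of $T_s(N)$ in at most $\xi N^2$ pairs.*

### B. Group Divisible Designs

A *$\rho$-GDD of type $g^r$* has $r$ disjoint *groups* of $g$ points and a family of *blocks* of size $\rho$. Each block meets each group at most once, and two points from different groups lie in exactly one block. For $r=\rho$ it is a *transversal design* $\mathrm{TD}(\rho,g)$. A design is *resolvable* if its blocks split into *parallel classes*, each of which partitions the points. There are then $(r-1)g/(\rho-1)$ classes. A resolvable $\mathrm{TD}(s,q)$ exists for every prime power $q\ge s$.

**Theorem 2** ([18]). *Fix $r\ge\rho\ge2$. A resolvable $\rho$-GDD of type $g^r$ exists for every sufficiently large $g$ with*
$$\rho\mid rg\qquad\text{and}\qquad(\rho-1)\mid(r-1)g.\tag{5}$$

### C. FR Codes as Set Systems

Let $V$ be the set of nodes of a code. We identify each symbol with the *block* of $\rho$ nodes which store it, so blocks may be repeated. Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. For $S\subseteq V$ define
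$$D(S)=\sum_B(|B\cap S|-1)^+,\qquad \Phi(S)=D(S)-\frac{\tau|S|^2}2,\qquad D_k=\max_{|S|=k}D(S).$$
For $v\notin S$, let $g_S(v)$ be the number of blocks which contain $v$ and meet $S$.

For $u\ne v$, let $w(u,v)$ be the number of blocks containing both nodes, and put $w(v,v)=0$. We write $w(v,S)=\sum_{y\in S}w(v,y)$, so that $w(v,V)=pn$. We write $w(S)$ for the sum of $w$ over the unordered pairs in $S$. Let $G_t$ be the graph of the pairs with $w\ge t$. A set of nodes, or a subgraph on this set, is *thin* if no block contains three of its nodes.

**Lemma 3.** *Every $(n,\alpha,\rho)$ FR code has the following properties.*

1. $M(k)=k\alpha-D_k$.
2. $\sum_{v\notin S}g_S(v)=pn|S|-\rho D(S)$.
3. *If $S\cap T=\varnothing$, then $D(S\cup T)\ge D(S)+\sum_{v\in T}g_S(v)$, with equality when $|T|=1$.*
4. *$\frac2\rho w(S)\le D(S)\le w(S)$, and $D(S)=w(S)$ if and only if $S$ is thin.*
5. *If $|S|=j\ge k\ge2$, then $D(S)\le\frac{j(j-1)}{k(k-1)}D_k$.*

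*Proof.* Exactly $\alpha|S|-D(S)$ blocks meet $S$, which gives item 1. These blocks have $\rho(\alpha|S|-D(S))$ incidences, of which $\alpha|S|$ are with $S$. This gives item 2. For item 3, add the nodes of $T$ one at a time and note that $g_S(v)$ is nondecreasing in $S$. Item 4 compares $(i-1)^+$ with $\binom i2$ for $0\le i\le\rho$.

For item 5, choose a spanning tree on each nonempty $B\cap S$. The trees have $D(S)$ edges in total, and a $k$-subset of $S$ contains at most $D_k$ of them. Now average over the $k$-subsets. ∎

By item 2, if $|S|=j<n$, then the average of $g_S(v)$ over $v\notin S$ equals
$$\tau j-\frac{\delta nj+(\rho-2)\tau j^2/2+\rho\Phi(S)}{n-j}.\tag{6}$$
Hence, if $\delta\ge0$ and $j<k$, some $v\notin S$ satisfies
$$g_S(v)\ge\tau j-\frac{n\psi(k)+\rho\Phi(S)}{n-j}.\tag{7}$$

## III. Bound on the File Size

We first record what follows from the greedy argument behind (1).

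**Lemma 4.** *If $\delta\ge0$ and $\psi(k)<(1-k/n)/r$, then $D_k\ge t_r(k)$.*

*Proof.* Suppose that $|S|=j<k$ and $D(S)=t_r(j)+a$ with $a\ge0$. Then $\Phi(S)\le a$. The hypothesis gives $n-k>\rho-2$, so $n-j\ge\rho$. By (7), some $v$ has $g_S(v)+a>\tau j-1/r$. Since $r\tau j$ is an integer, $g_S(v)+a\ge\lceil\tau j\rceil$. Thus $D(S\cup\{v\})\ge t_r(j+1)$, and the lemma follows by induction. ∎

The main result of this section replaces the constant in Lemma 4 by a logarithm.

**Theorem 5.** *For all $r\ge\rho\ge2$ and $\varepsilon>0$ there is $c>0$ with the following property. If (3) holds, $1\le k<n$, and $\psi(k)\le c\ln(n/k)$, then every $(n,\alpha,\rho)$ FR code satisfies*
$$M(k)\le k\alpha-t_r(k).$$

The proof occupies the three subsections below. Choose constants
$$1/L_0\ll c_1\ll\kappa\ll\beta\ll\gamma\ll\eta\ll\min(\varepsilon,1/r),$$
where each is sufficiently small in terms of those to its right. Put $c=\min(c_1,e^{-L_0}/(2r))$ and
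$$L=\ln(n/k),\qquad x=k/n=e^{-L},\qquad \lambda=c_1L,\qquad \ell=\kappa L .$$
If $L\le L_0$, then $L\le n/k-1\le e^{L_0}(1-k/n)$, and Lemma 4 applies. Therefore, in Subsections A–C and in Appendix A we assume, for a contradiction, that
$$L>L_0,\qquad\psi(k)\le\lambda,\qquad D_k<t_r(k).\tag{8}$$
In particular $k\ge2$, $n$ is large, and $\lambda\ge1/\beta$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $r$.

### A. Small Reconstruction Degree

**Lemma 6.** *Let $G$ be a graph on $V$.*

1. *If $s\in\{r,r+1\}$ and $G$ has at least $\gamma n^s$ copies of $K_s$, then $G$ contains a thin $K_s(\lceil\beta\ln n\rceil)$.*
2. *If $1\le m\le\ln n$ and $G$ contains no thin $K_{m,m}$, then $e(G)\le3n^{2-1/(5m)}$.*

*Proof.* Suppose that $G$ has $\zeta n^s$ copies of $K_s$, where $2\le s\le r+1$ and $\zeta\ge n^{-1/5}$. A random set of $N=\lfloor n^{1/4}\rfloor$ nodes contains on average at least $\zeta N(N-1)\cdots(N-s+1)$ copies. There are at most $n^2$ blocks, so the set fails to be thin with probability $O(n^2(N/n)^3)=O(n^{-1/4})$. Hence some thin $N$-set contains at least $\zeta N^s/2$ copies.

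Item 1 now follows from Theorem 1(2). For item 2 take $s=2$. We may assume $\zeta\ge n^{-1/5}$, and Theorem 1(1) gives $\zeta\le2N^{-1/m}+2m/N\le3n^{-1/(5m)}$. ∎

**Lemma 7.** *Let $U\subseteq V$. Suppose that, for all $t\ge2$, every thin $K_{m,m}$ in $G_t[U]$ has $m\sqrt t\le\beta\ln n$. Then the sum of $(w-1)^+$ over the pairs in $U$ is at most $\gamma n^2$.*

*Proof.* The sum equals $\sum_{t\ge2}e(G_t[U])$. If $\sqrt t>\beta\ln n$, then $G_t[U]$ has no edges. Otherwise apply Lemma 6(2) with $m=\lfloor\beta\ln n/\sqrt t\rfloor+1\le2\beta\ln n/\sqrt t$. The sum is therefore at most $3n^2\sum_{t\ge2}e^{-\sqrt t/(10\beta)}\le\gamma n^2$. ∎

**Lemma 8.** $k>\beta\ln n$.

*Proof.* Suppose that $k\le\beta\ln n$, and consider a thin $K_{m,m}$ in $G_t$, where $t\ge2$. If $2m\ge k$, it contains a $k$-set $S$ with $D(S)\ge2\lfloor k^2/4\rfloor\ge\binom k2$, contrary to (8). Hence $2m<k$ and $tm^2\le D_k<k^2$. Thus Lemma 7 applies with $U=V$.

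We claim that $G_1$ has at least $\gamma n^r$ copies of $K_r$. For $r>\rho$, this follows from $e(G_1)\ge(p/2-\gamma)n^2$, (3), and Theorem 1(3). For $r=\rho$, delete at most $\gamma n^2$ blocks so that no pair lies in two of the remaining blocks. At least $(\varepsilon/\rho^2-\gamma)n^2$ blocks remain. They are edge-disjoint copies of $K_r$ in $G_1$, so the claim follows from Theorem 1(4).

By Lemma 6(1), $G_1$ contains a thin $T_r(k)$. This contradicts (8). ∎

As a consequence,
$$k>\beta L,\qquad L\le k\lambda,\qquad\delta\le\lambda/k\le\gamma.\tag{9}$$

### B. The Structure of a Counterexample

Assumption (8) concerns only $k$-sets, but it restricts sets of every size.

**Lemma 9.** *Every $S\subseteq V$ satisfies $\Phi(S)\le6k\lambda+|S|^2/k$.*

*Proof.* Let $j=|S|$. If $j\ge k$, then Lemma 3(5) and (8) give $\Phi(S)\le j^2/(2k-2)\le j^2/k$. If $j<k$, then (7) gives a node $v$ with
$$\Phi(S\cup\{v\})\ge\Big(1-\frac\rho{n-j}\Big)\Phi(S)-3\lambda .$$
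Repeat this step until a $k$-set is reached. That set has $\Phi<0$, and the product of the factors is at least $1-2\rho x\ge1/2$. Hence $\Phi(S)\le6k\lambda$. ∎

**Lemma 10.** *There is $U\subseteq V$ with $|U|\ge(1-\gamma)n$ such that $\Phi(P)\le\ell|P|$ for all $P\subseteq U$ with $|P|\le L$.*

*Proof.* Take a maximal family of disjoint sets $P$ with $|P|\le L$ and $\Phi(P)>\ell|P|$, and let $U$ be the set of uncovered nodes. Adding the singletons of $U$ gives a partition of $V$ into cells, with
$$\sum_P\Phi(P)\ge\ell\,|V\setminus U|-n.\tag{10}$$
Select each cell independently with probability $x$, and let $S$ be the union of the selected cells. Then
$$\mathbb E|S|^2\le k^2+x\sum_P|P|^2,\qquad\sum_P|P|^2\le nL.$$
If a block $B$ meets $i_B$ cells, its expected contribution to $D(S)$ is
$$\rho x-1+(1-x)^{i_B}\ge\binom\rho2x^2-\binom\rho3x^3+(\rho-i_B)\,x(1-\rho x).$$
We have $\theta\binom\rho2=pn^2/2$ and $\sum_B(\rho-i_B)=\sum_PD(P)$. Summing over the blocks gives
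$$\mathbb E\,\Phi(S)\ge-k\psi(k)+x(1-\rho x)\sum_P\Phi(P)-\rho x^2nL .$$
Here $x^2nL=kLe^{-L}\le k$. On the other hand, Lemma 9 and (9) give $\mathbb E\,\Phi(S)\le6k\lambda+k+L\le8k\lambda$. Thus $\sum_P\Phi(P)\le O(n\lambda)$, and (10) yields $|V\setminus U|=O(n\lambda/\ell)\le\gamma n$. ∎

**Lemma 11.** *There are disjoint sets $U_1,\dots,U_r$ of a common even size $2a\ge n/(2r)$ such that every $v\in U_i$ satisfies*
$$d(v):=w(v,U_i)+\Big|\Big\{y\in\bigcup_{j\ne i}U_j: w(v,y)=0\Big\}\Big|\le\eta n .$$

*Proof.* Let $U$ be as in Lemma 10. A thin $K_{m,m}$ in $G_t[U]$, where $t\ge2$, has $\Phi\ge(t-2\tau)m^2\ge tm^2/r$. If $2m\le L$, it follows that $tm\le2r\ell$. This excludes $m=\lfloor L/2\rfloor$, and hence all larger $m$. Since $2r\ell\le\beta\ln n$, Lemma 7 applies to $U$.

The pairs which meet $V\setminus U$ have total weight at most $\gamma n^2$. Therefore $w$ differs from the adjacency function of $G_1[U]$, regarded as a graph on $V$, by at most $2\gamma n^2$ in total. By (9), $e(G_1[U])\ge\tau n^2/2-3\gamma n^2$.

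Let $m=\lfloor2r\ell\rfloor+1$. A thin $K_{r+1}(m)$ has at most $L$ nodes and $\Phi\ge(r+1)m^2/(2r)>\ell(r+1)m$, so $G_1[U]$ contains none. By Lemma 6(1), $G_1[U]$ has fewer than $\gamma n^{r+1}$ copies of $K_{r+1}$.

Items 4 and 5 of Theorem 1 now give a copy of $T_r(n)$ on $V$ whose adjacency function $w_0$ satisfies $\sum_{\{u,v\}}|w(u,v)-w_0(u,v)|\le\eta^2n^2/2$. At most $\eta n$ nodes $v$ have $\sum_y|w(v,y)-w_0(v,y)|>\eta n$. Choose $U_i$ among the other nodes of the $i$th part. ∎

Split each $U_i$ into halves $U_i^-$ and $U_i^+$, where $U_i^-$ consists of $a$ nodes with the smallest values of $d$. Let $\Delta$ be the maximum of $d$ on $U_1^-\cup\dots\cup U_r^-$. The next lemma is the central step. It reduces the error from $\eta n$ to $O(n\ell/k)$, and it is proved in Appendix A.

**Lemma 12.** $k\Delta\le192\,\ell n$.

### C. Proof of Theorem 5

For $i=1,\dots,r$ we construct sets $S_j\subseteq U_j^-$, $1\le j\le i$, each of size $2^{r-i}k$. Writing $S_{<j}=S_1\cup\dots\cup S_{j-1}$, we require the following property.

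$(*)$ *For all $v\in S_j$ and $y\in S_{<j}$, some block through $v$ meets $S_{<j}$ exactly in $\{y\}$.*

This property is preserved when the sets are replaced by subsets. For $i=1$ any set of the required size will do.

Suppose that the sets have been found for some $i<r$, and let $S$ be their union. For $v\in U_{i+1}^-$, let $C_v$ be the set of $y\in S$ such that no block through $v$ meets $S$ exactly in $\{y\}$. If $y\in C_v$, then either $w(v,y)=0$, or some block contains $v$, $y$, and another node of $S$. Items 4 and 5 of Lemma 3 give $w(S)=O(k^2)$. Hence, by Lemma 12 and (8),
$$\sum_v|C_v|\le|S|\Delta+2(\rho-2)w(S)=O(n\ell).$$
Thus at least $n/(8r)$ nodes $v\in U^-_{i+1}$ have $|C_v|=O(\ell)$. By (9), these nodes have $|C_v|\le k/2$.

Independently replace each $S_j$ by a uniformly random half of it. Since $|S_j|\ge2k$, for each such $v$ the halves avoid $C_v$ with probability at least $3^{-|C_v|}\ge e^{-L/2}$. For some choice of halves, the number of nodes $v$ whose $C_v$ is avoided is therefore at least
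$$\frac{ne^{-L/2}}{8r}=\frac{ke^{L/2}}{8r}\ge2^rk.$$
Choosing $S_{i+1}$ among these nodes completes the construction.

Finally, shrink $S_1,\dots,S_r$ to the part sizes of $T_r(k)$. By $(*)$, $g_{S_{<j}}(v)\ge|S_{<j}|$ for all $v\in S_j$. Lemma 3(3) gives
$$D(S_1\cup\dots\cup S_r)\ge\sum_j|S_j||S_{<j}|=t_r(k),$$
which contradicts (8). ∎

**Remark 1.** Theorem 5 does not follow from (1). Let $\delta\ge0$ and $\Phi_j=j\alpha-\varphi(j)-\tau j^2/2$. The computation in (6) gives
$$\Phi_{j+1}\le\Big(1-\frac\rho{n-j}\Big)\Phi_j+1-\delta j-\frac{(\rho-2)\tau j^2}{2n}.$$
For $2\le k\le n/(4\rho)$ it follows that $\Phi_k\le k-k\psi(k)/64$. Hence $\varphi(k)$ exceeds $k\alpha-t_r(k)$ by at least $k\psi(k)/64-k-r/8$.

## IV. $k$-Optimal FR Codes Based on Group Divisible Designs

Call an FR code *$r$-partite* if no two nodes share more than one symbol and the nodes split into $r$ parts, each of which meets every block at most once. The following observation underlies the constructions of [3].

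**Lemma 13.** *An $r$-partite code has $M(k)\ge k\alpha-t_r(k)$. If equality holds, then there is a thin set with at least $\lfloor k/r\rfloor$ nodes in each part, in which any two nodes from different parts lie in a common block.*

*Proof.* Every $k$-set $S$ has $D(S)\le w(S)\le t_r(k)$. The first inequality is tight only if $S$ is thin. The second is tight only if $S$ is divided as evenly as possible among the parts and all its pairs from different parts lie in blocks. ∎

**Lemma 14.** *Fix $r\ge\rho\ge2$ and $\varepsilon>0$. For large $n$, an $r$-partite $(n,\alpha,\rho)$ FR code exists in each of the following cases.*

1. *$n=rg$, where $g$ satisfies (5), and $p\le\tau$. For $r=\rho$ this says only that $\rho\mid n$ and $\alpha\le n/\rho$.*
2. *$r>\rho$, $\rho\mid n\alpha$, and $\varepsilon\le p\le\tau-\varepsilon$.*

*Proof.* In case 1, take $\alpha$ parallel classes of the design in Theorem 2. Case 2 is proved in Appendix B. ∎

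Combining Theorem 5 and Lemma 13, we obtain the capacity.

**Theorem 15.** *Under the hypotheses of Theorem 5, every $r$-partite $(n,\alpha,\rho)$ FR code is $k$-optimal. If such a code exists, and in particular in both cases of Lemma 14, then*
$$A(n,k,\alpha,\rho)=k\alpha-t_r(k).$$

For $\rho=2$ and $\delta=0$ we have $\psi(k)=0$, so Theorem 15 contains the optimality of Turán graphs for all $k\le\alpha$ [3, Theorem 8]. For $r=\rho$ and $\delta=0$, it enlarges the range of [3, Theorem 28] by an unbounded factor.

**Corollary 16.** *For each $\rho\ge3$ there is $c>0$ such that the code of any $\mathrm{TD}(\rho,\alpha)$ is $k$-optimal, with $M(k)=k\alpha-t_\rho(k)$, for all $k\le c\sqrt{\alpha\ln\alpha}$.*

Since $\psi(k)\le\rho k$, we also obtain the capacity between the Turán densities.

**Corollary 17.** *Fix $r\ge\rho\ge2$ and $\varepsilon>0$. Let $n$ be large, let $p_r+\varepsilon\le p\le\tau-\varepsilon$, and let $\rho\mid n\alpha$. If $r=\rho$, assume also that $\rho\mid n$. Then (2) holds for all $k\le c\ln n$, where $c=c(r,\varepsilon)>0$.*

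The condition $\rho\mid n\alpha$ is necessary for any FR code to exist.

**Example 1.** Let $\rho=3$, fix $k$, and let $n\to\infty$. The first three intervals give the following values for large $n$.

| limit of $\alpha/n$ | divisibility | $A(n,k,\alpha,3)$ |
|---|---|---|
| in $(0,1/3)$ | $3$ divides $n$ | $k\alpha-\lfloor k^2/3\rfloor$ |
| in $(1/3,3/8)$ | $3$ divides $n\alpha$ | $k\alpha-\lfloor 3k^2/8\rfloor$ |
| in $(3/8,2/5)$ | $3$ divides $n\alpha$ | $k\alpha-\lfloor 2k^2/5\rfloor$ |

## V. FR Codes with a Larger File Size

We now show that condition (4) cannot be relaxed by more than a constant factor, at any density. The codes are obtained by filling the blocks of one design with randomly relabelled copies of another. Phelps and Rödl [12] used this method for Steiner triple systems with small independence number, and Case 2 below adapts their argument.

**Theorem 18.** *Fix $r\ge\rho\ge2$ and a positive integer $g_0$ satisfying (5). There is $c'>0$ with the following property. If $n=rg_02^j$, $p\le\tau$, $k\le\alpha$, and $\psi(k)\ge c'\ln(n/k)$, then*
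$$A(n,k,\alpha,\rho)>k\alpha-t_r(k).$$

*Proof.* Put $g=n/r$ and $L=\ln(n/k)$. Since $k\le\tau n$, we have $L\ge1/r$. Also $\rho k\ge\psi(k)\ge c'/r$, so $k$ and $n$ are large when $c'$ is large. We construct an $r$-partite code in which the set described in Lemma 13 does not exist.

*Case 1: $k\delta\ge c'L/2$.* Let $m$ be the least power of two with $m\ge\max(\rho,1/\delta)$. Then $m\le2\rho/\delta$, so $n/m\ge c'/(4r\rho)$ is large. Hence there is a resolvable $\rho$-GDD of type $(g/m)^r$.

Replace each of its points by a *bundle* of $m$ nodes. Replace each block by a resolvable $\mathrm{TD}(\rho,m)$ on the corresponding bundles, with the points of each group permuted uniformly at random. All permutations are independent. The result is a resolvable $\rho$-GDD of type $g^r$. Discard the first parallel class of every small design. At least $(\tau-\delta)n/(\rho-1)=\alpha$ parallel classes of the large design remain, and any $\alpha$ of them form the code.

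Between a bundle of the first part and a bundle of the second part, the discarded blocks form a uniformly random perfect matching. These matchings are independent. Such a matching has no edge between given subsets of sizes $a$ and $b$ with probability at most $(1-b/m)^a\le e^{-ab/m}$.

Let $s=\lfloor k/r\rfloor\ge k/(2r)$. Two given $s$-subsets of the first two parts span no discarded pair with probability at most $e^{-s^2/m}$. The number of choices for these subsets is at most
$$(eg/s)^{2s}\le(2en/k)^{2s}\le e^{2(2r+1)sL}.$$
Since $s/m\ge c'L/(8r\rho)$, with positive probability every choice spans a discarded pair. Lemma 13 then gives the strict inequality.

*Case 2: $(\rho-2)k^2/n\ge c'L/2$.* Here $\rho\ge3$. Put $s=\lceil10r\sqrt{n\ln n}\rceil$. Either $k>n^{2/3}$ or $L\ge\frac13\ln n$, and in both cases $s\le\lfloor k/r\rfloor$ for large $c'$.

Write $n=Nq$, where $N=rh$, $h=g_02^i$, $q=2^{j-i}$, and $N\le q<4N$. Take a resolvable $\mathrm{TD}(N,q)$, call its $q^2$ blocks *lines*, and merge its groups into $r$ parts of equal size. Fix a resolvable $\rho$-GDD of type $h^r$. It has at least $h^2$ blocks. We may therefore number its groups so that the number $b$ of blocks meeting each of the first three groups satisfies $h^2/r^3\le b\le h^2$.

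Place a copy of this design on each line, with its groups in the corresponding parts and with the points of each group permuted independently at random. The result is a resolvable $\rho$-GDD of type $g^r$.

Fix $s$-subsets $S_1,S_2,S_3$ of the first three parts. The intersection of a random line with one of them has size of mean $s/q$ and variance at most $s/q$. Since $q\le2\sqrt n$, Chebyshev's inequality shows that at least $q^2/2$ lines contain at least $a=\lceil s/(2q)\rceil$ nodes of each of the three sets.

On such a line fix $a$ nodes of each set. Each of the $b$ blocks meets all three of these $a$-sets with probability $(a/h)^3$. Two blocks both do so with probability at most $(a/h)^5$ if they share a point in the first three groups, and at most $(a/h)^6$ otherwise. A block shares such a point with at most $3h$ of the others. As $a^3=o(h)$, the Bonferroni inequality shows that some block on the line meets all three sets with probability at least
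$$b\Big(\frac ah\Big)^3\Big(1-3h\Big(\frac ah\Big)^2-b\Big(\frac ah\Big)^3\Big)\ge\frac{a^3}{2r^3h}.$$
The lines are filled independently. Hence the probability that no block meets all of $S_1,S_2,S_3$ is at most
$$\exp\Big(-\frac{q^2a^3}{4r^3h}\Big)\le\exp\Big(-\frac{s^3}{32r^2n}\Big)<n^{-3s}.$$
So there is a design in which, for every choice of $S_1,S_2,S_3$, some block meets all three sets.

Take any $\alpha$ parallel classes of this design. If the block in question is kept, then $S_1\cup S_2\cup S_3$ is not thin. If it is not kept, then this set contains two nodes from different parts with no common block. Lemma 13 completes the proof. ∎

**Remark 2.** For $r=\rho\ge3$ we may take $g_0=1$. Thus, when $\alpha$ is a large power of two, the largest $k\le\alpha$ with $A(\rho\alpha,k,\alpha,\rho)=k\alpha-t_\rho(k)$ is $\Theta(\sqrt{\alpha\ln\alpha})$.

## VI. Conclusion

The formula $k\alpha-t_r(k)$, established in [3] at the Turán densities, gives the FR capacity on the intervals between them as well, for every repetition degree and under the divisibility conditions of Lemma 14. Its range is governed by the comparison of $k\delta+(\rho-2)k^2/n$ with $\ln(n/k)$.

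Our constant $c$ comes from the removal lemma and is very small, so the gain over Lemma 4 is asymptotic. Sharpness is proved for $n=rg_02^j$ rather than for all $n$. The following questions remain open here.

1. What is the capacity when $p<1-1/\rho$ and $\rho\nmid n$? Theorem 5 applies, but no $\rho$-partite code exists.
2. What is the capacity when $p$ tends to $p_r$ from above?
3. What are the best constants in Theorems 5 and 18?

## Appendix A

*Proof of Lemma 12.* The argument is a random version of Zykov's symmetrization [19]. We take a random set with slightly too few nodes from $U_i^-$, and complete it with those nodes of $U_i^+$ which gain the most.

*Step 1: Parameters.* Suppose that $x\Delta>192\ell$. Choose $i$ such that $d$ attains the value $\Delta$ on $U_i^-$, and put $X=U_i^-$ and $Z=U_i^+$. Then $d\le\Delta$ on $X$, $d\ge\Delta$ on $Z$, and $|X|=|Z|=a\ge n/(4r)$. Define
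$$m=\lceil\Delta/3\rceil,\qquad\mu=xm,\qquad h=\sqrt{\mu\ell},\qquad b=\Big\lfloor\frac{hn}{48rm}\Big\rfloor,\qquad u(y)=\frac{w(y,X)}a .$$
From $\mu>64\ell$, $m\le\eta n$, and $h^2n/m=k\ell$ we obtain
$$h\le\frac\mu8,\qquad32h\le b\le\frac{xa}2,\qquad\frac{k\ell}{96r}\le bh\le k\ell.\tag{11}$$
Moreover, $\sum_{v\in Z}w(v,X)=\sum_{y\in X}w(y,Z)\le a\Delta$, and hence
$$\frac1a\sum_{v\in Z}b^2u(v)\le\frac{b^2\Delta}a\le\frac{bh}4.\tag{12}$$

By Lemma 11, $u\le1/4$ on $U_i$, and $u\ge3/4$ on $U_j$ for $j\ne i$. For each $v\in Z$ we choose an $m$-set $Y_v$ not containing $v$, by the first of the following rules which applies.

- If $w(v,X)\ge m$, take the $m$ nodes $y\in X$ with the largest values of $w(v,y)$.
- If $w(v,Z)\ge m$, do the same in $Z\setminus\{v\}$.
- Otherwise take $m$ nodes $y\in\bigcup_{j\ne i}U_j$ with $w(v,y)=0$. They exist because $d(v)\ge\Delta$.

In the first two cases $w(v,Y_v)\ge m$, since the weights are integers. In all three cases,
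$$\omega_v:=\frac1m\sum_{y\in Y_v}\big(w(v,y)-u(y)\big)\qquad\text{satisfies}\qquad|\omega_v|\ge\frac34.\tag{13}$$

Let $R$ be a random set which contains each node independently, with probability $x-b/a$ on $X$ and probability $x$ elsewhere. These probabilities lie in $[x/2,x]$ and are constant on each $Y_v$. Thus $J_v=|R\cap Y_v|$ is binomial with mean $\mu_v\in[\mu/2,\mu]$. For $v\in Z\setminus R$ define
$$F(R,v)=D(R)+b\,g_R(v)-\Big(\frac\tau2+\frac1k\Big)(|R|+b)^2-6k\lambda,$$
and put $F(R,v)=0$ for $v\in Z\cap R$. Unconditional expectations below are over $R$ and an independent uniformly random $v\in Z$. We derive incompatible upper and lower bounds on $\mathbb EF^+$.

*Step 2: Conditional expectations.* Fix $v\in Z$, and condition on $v\notin R$ and $J_v=\mu_v+t$, where $|t|\le2h$. Denote this conditional expectation by $\mathbb E'$. Let $W$ be the matrix of $w$, and put
$$f=\frac tm\mathbf 1_{Y_v}-\frac ba\mathbf 1_X,\qquad z=x\mathbf 1+f .$$
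Each node $y\ne v$ now lies in $R$ with probability $z_y\le2x$. Any two nodes lie in $R$ with probability at most $4x^2$, and any three with probability at most $8x^3$. For a pair $y,y'\ne v$ the probability is exactly $z_yz_{y'}$, unless both nodes lie in $Y_v$, in which case it is smaller by at most $2x/(m-1)$. Since $w(v,V)\le n$ and $w(Y_v)\le mn/2$,
$$\mathbb E'w(R)\ge\tfrac12z^{\mathsf T}Wz-O(k).$$
Apply the inequalities $(j-1)^+\ge\binom j2-\binom j3$ and $\min(j,1)\ge j-\binom j2$ to $j=|B\cap R|$. Using $(\rho-2)k^2/n\le\lambda$, we get
$$\mathbb E'D(R)\ge\mathbb E'w(R)-8\theta\binom\rho3x^3\ge\tfrac12z^{\mathsf T}Wz-O(k\lambda),$$
$$\mathbb E'g_R(v)\ge(Wz)_v-4\alpha\binom{\rho-1}2x^2\ge(Wz)_v-O(\lambda).$$
The variable $|R|+b$ has conditional mean at most $k+t$ and conditional variance at most $k$. Hence $\mathbb E'(|R|+b)^2\le(k+t)^2+k$.

Since $W\mathbf 1=pn\mathbf 1$ and the entries of $W$ are nonnegative,
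$$\begin{aligned}\tfrac12z^{\mathsf T}Wz+b(Wz)_v&=\tfrac12pk^2+pkt+\tfrac12f^{\mathsf T}Wf+b(Wf)_v\\&\ge\tfrac12pk^2+pkt+bt\,\omega_v-b^2u(v).\end{aligned}$$
In the inequality we kept only the cross term of $f^{\mathsf T}Wf$. As $b,|t|\le k$ and $k\delta\le\lambda$, these estimates combine to give
$$\mathbb E'F\ge bt\,\omega_v-\tfrac12t^2-b^2u(v)-O(k\lambda).\tag{14}$$
If we condition only on $v\notin R$, the same computation gives (14) with $t=0$. By (11) and (12), it follows that
$$\mathbb EF\ge-k\ell.\tag{15}$$

*Step 3: Upper bound.* Fix $R$ with $|Z\setminus R|\ge a/2$. Let $T$ consist of the $b$ nodes of $Z\setminus R$ with the largest values of $F$. Lemma 3(3) and Lemma 9, applied to $R\cup T$, give $\sum_{v\in T}F(R,v)\le0$. In particular, $T$ contains every node with $F>0$. Its nodes also have the smallest values of $F^-$ in $Z\setminus R$. Therefore
$$\sum_{v\in Z}F^+=\sum_{v\in T}F^+\le\sum_{v\in T}F^-\le\frac{2b}a\sum_{v\in Z}F^-\le x\sum_{v\in Z}F^- .$$
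The event $|Z\setminus R|<a/2$ has probability at most $2^ax^{a/2}\le2^{-a}$, and always $F\le2n^2$. So this event contributes at most $1/n\le x$ to $\mathbb EF^+$. Hence $\mathbb EF^+\le x\,\mathbb EF^-+x$. Substituting $\mathbb EF^-=\mathbb EF^+-\mathbb EF$ and using (15), we obtain
$$\mathbb EF^+=O(k\ell e^{-L}).\tag{16}$$

*Step 4: Lower bound.* By (12), at least half of the nodes $v\in Z$ have $b^2u(v)\le bh/2$. Fix such a node. If $t$ has the sign of $\omega_v$ and $h\le|t|\le2h$, then (11), (13), (14), and $\lambda\ll\ell$ give
$$\mathbb E'F\ge\tfrac34bh-2h^2-\tfrac12bh-O(k\lambda)\ge\tfrac18bh .$$
Put $q=\mu_v/m\le1/2$. For $0<j<m$ we have
$$\Pr(J_v=j)\ge\frac1{\sqrt{8j}}\exp\Big(-\frac{(j-\mu_v)^2}{\mu_v(1-q)}\Big).$$
This follows from the entropy estimate for $\binom mj$ in [20, Ch. 10, Lemma 7], because relative entropy is at most the $\chi^2$-divergence.

There are at least $h-1\ge\sqrt\mu$ integers $j=\mu_v+t$ with $t$ as above. Each lies in $[\mu/4,2\mu]$ and has probability at least $e^{-16\ell}/(4\sqrt\mu)$. The event $v\notin R$ is independent of $J_v$ and has probability at least $1/2$. Consequently,
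$$\mathbb EF^+\ge\frac12\cdot\frac12\cdot\frac{e^{-16\ell}}4\cdot\frac{bh}8=\Omega(k\ell e^{-16\kappa L}).$$
Since $\kappa$ is small and $L>L_0$, this contradicts (16). ∎

## Appendix B

*Proof of Lemma 14, case 2.* Fix a prime $h>\max(r,2/\varepsilon)$. Let $m$ be the least multiple of $\rho(\rho-1)$ with $rhm\ge n$, and put $s=rhm-n<rh\rho^2$. Take disjoint bundles $P_{i,y}$ of $m$ nodes, for $0\le i<r$ and $y\in\mathbb Z_h$. The $i$th part is $\bigcup_yP_{i,y}$. For $a,y\in\mathbb Z_h$ define
$$H_{a,y}=\bigcup_iP_{i,\,y+ai}.$$
Two nodes from different parts lie in exactly one of these sets.

On each $H_{a,y}$ with $a\notin\{0,1\}$ place a resolvable $\rho$-GDD of type $m^r$ whose groups are the bundles. This gives $(1-2/h)\tau(n+s)/(\rho-1)\ge\alpha$ parallel classes on the whole node set. Keep $\alpha-K$ of them, where $K$ is a constant which is large in terms of $r$ and $h$. Delete $s$ nodes and all blocks through them.

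Let $f(v)$ be $\alpha$ minus the current degree of $v$, and let $f_y$ be the sum of $f$ over the remaining nodes of $H_{0,y}$. Then $K\le f(v)\le K+s$, and $\sum_yf_y\equiv n\alpha\equiv0\pmod\rho$.

We first make every $f_y$ divisible by $\rho$. Inside $H_{1,y}$, add $\rho-1$ blocks meeting the parts $1,2,\dots,\rho$ and one block meeting the parts $0,2,\dots,\rho$. This is possible because $r>\rho$. Modulo $\rho$, the operation moves one unit from $f_y$ to $f_{y+1}$ and changes nothing else. At most $\rho h$ such operations make all the residues zero, and all the added blocks can be chosen pairwise disjoint. Afterwards $K-1\le f(v)\le K+s$.

It remains to supply $f(v)$ further blocks through each node $v$. We do this inside each $H_{0,y}$. List every node $v$ of this set $f(v)$ times, one part after another, and deal the list cyclically into $f_y/\rho$ blocks. Since $r>\rho$ and $K,m$ are large, each part occupies at most
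$$m(K+s)\le\frac{(rm-s)(K-1)}\rho\le\frac{f_y}\rho$$
consecutive positions. Thus each block receives $\rho$ nodes from different parts.

Suppose that a pair $\{u,v\}$ lies in two of these blocks, and let $B$ be one of them. The degrees in this system of blocks are bounded and $m$ is large. So the bundle of $u$ contains a node $u'$ at distance greater than three from $u$ in this system. Choose a block $B'$ of the system through $u'$, and exchange $u$ and $u'$ between $B$ and $B'$. All degrees are preserved, and all newly covered pairs were previously uncovered. Hence the sum of $(w-1)^+$ over all pairs decreases. After finitely many exchanges no pair is repeated, and we have an $r$-partite $(n,\alpha,\rho)$ FR code. ∎
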